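\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{Eight bodies tie every knot}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every knot is a connected summand of a choreography of the Newtonian eight-body problem. The same holds for any fixed number $n\ge 8$ of equal masses divisible by four. The bodies are grouped into pairs of tight binaries, and their common path is a braid around an unknotted core. Tidal forces displace the highest and lowest points of the core by amounts proportional to cyclotomic numbers, and Kronecker's theorem turns these displacements into prescribed crossing changes. The solutions are obtained from a normal form and a contraction in a Banach algebra of Fourier coefficients. No computer assistance is used.
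\end{abstract}

\section{Introduction}

Suppose that $n$ unit masses move under Newton's law with positions $q(t+iT/n)$, $0\le i<n$, where $q$ has period $T$. Such a solution is called a \emph{choreography}. After the rotating polygon, the first example was the figure eight of Moore \cite{Mo} and of Chenciner and Montgomery \cite{CM}. Sim\'o \cite{Si} computed many more, and Yu \cite{Yu} proved that there are exponentially many in the plane as $n$ grows. Spatial choreographies have been studied along the vertical families of the polygon \cite{CF,CDG,Mar} and, in rotating frames, by mountain pass methods \cite{ABT,Sa}.

When $q:\R/T\Z\to\R^3$ is an embedding, it is natural to ask which knots it can trace. The question is hard to approach variationally, because the curve can pass through itself without any collision of the bodies. Calleja, Garc\'ia-Azpeitia, Lessard and Mireles James \cite{CGLM} gave computer-assisted proofs for torus knots with $4$, $5$ and $7$ bodies, among them a trefoil. Buck \cite{Bu} observed that most closed space curves carry approximate solutions as $n\to\infty$. Two results from neighboring problems suggest that a fixed number of bodies may already produce arbitrary knotting. Ghrist and Holmes \cite{GH} found a single ODE in $\R^3$ whose periodic orbits include all knots, and Moeckel and Montgomery \cite{MM} realized all reduced syzygy sequences in the planar three-body problem.

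\medskip
\textbf{Contribution:} \emph{We show that a fixed number of equal masses, namely eight, can tie any knot in their common path.}
\medskip

Knots are tame and oriented, and $K^r$ is $K$ with its orientation reversed.

\begin{theorem}\label{main}
Let $n\ge 8$ be divisible by $4$. For every knot $K$, the Newtonian $n$-body problem has a collision-free choreography whose path is an embedded curve of type $K\#K\#K^r\#K^r$.
\end{theorem}

Thus some topological ball meets the path in a single arc, knotted as $K$. Every prime knot is a prime factor of an eight-body choreography. Hence no property inherited by summands, such as being fibered, holds for all these choreographies unless it holds for all knots.

We outline the construction. It has three scales $1\gg a\gg b$, and roughly
\[
q(t)\approx R(\cos t,\sin t)+a(e^{i\omega t},0)+b(e^{i\Omega t},0)\in\C\times\R .
\]
Clusters of four bodies travel around a vertical circle. Each cluster consists of two tight binaries in a nearly horizontal plane. The first two terms describe a \emph{core}, which runs many times around the circle and is unknotted. The path runs $N$ times along the core. Its strands twist one way where the core rises and the other way where it falls. These twists cancel, except for a remainder determined by the phase of the binary at the \emph{folds}, the critical points of the height of the core.

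The tide of the other clusters makes the plane of a cluster wobble, and the planes of its binaries lag slightly behind. The lag moves the folds. It changes the phases there by $\pm S\cos\frac{(2j+1)\pi}{4p}$, where $p$ is a prime and $S$ is at our disposal. Apart from their evident symmetries, these cosines satisfy only one rational relation. So the phases can be prescribed almost independently, and we use them to write a word in the pure braid group. A small libration of one binary relative to the other lets us address the generators separately.

\begin{remark}[Sources of the method]
We follow \cite{CGLM} in treating a choreography as a delay equation in an algebra of Fourier coefficients, with unfolding parameters for the degenerate directions. Replacing bodies by tight clusters is the cabling procedure of Fontaine and Garc\'ia-Azpeitia \cite{FG1,FG2}. Kronecker's theorem was used to prescribe crossings by Koseleff and Pecker \cite{KP,Pe} for billiard knots. Obtaining all knots by changing crossings in a regular braid diagram appears in Lamm \cite{La}. Lemma~\ref{polygon} is an infinitesimal form of the minimality of the polygon, due to Barutello and Terracini \cite{BT}.
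\end{remark}

\begin{remark}[The extra summands]
We do not prove that $K$ itself is an eight-body choreography. One doubling comes from the two members of a binary. The other comes from a time-reversal symmetry, which we need in order to fix the fast phases.
\end{remark}

Section~\ref{form} sets up the equations and the scales. Section~\ref{nf} puts one cluster in normal form. Section~\ref{four} constructs the solutions and estimates them. Section~\ref{top} describes their paths as closed braids, and Section~\ref{res} proves Theorem~\ref{main}.

\section{Formulation of the problem}\label{form}

We write vectors as $v=(v_h,v_z)\in\C\times\R$, with horizontal part $v_h$ and height $v_z$, and put $\mathbf e=(1,0)$. The gravitational constant is $1$.

\subsection{Clusters}

Let $n=4d$, $d\ge2$. We look for $q=X+Y+Z$ with
\[
X(t+T/4)=X(t),\qquad Y(t+T/4)=-Y(t),\qquad Z(t+T/2)=-Z(t).
\]
Put $Z_1=Z$ and $Z_2=Z(\cdot+T/4)$. The four bodies $q(t+iT/4)$ are at $X+Y\pm Z_1$ and $X-Y\pm Z_2$. They form a \emph{cluster} with center $X$. The time shift $T/4$ acts on it by the relabeling
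\[
g(Y,Z_1,Z_2)=(-Y,Z_2,-Z_1).
\]
The other clusters are its time shifts by $iT/n$, $0<i<d$. We put $d_i=X(\cdot+iT/n)-X$.

The internal Hamiltonian of a cluster is
\[
H=\frac{|p_Y|^2}{8}-\frac2{|Y|}+\sum_{j=1,2}\Big(\frac{|p_{Z_j}|^2}{4}-\frac1{2|Z_j|}\Big)+U,
\quad U=\sum_{\pm,\pm}\Big(\frac1{|2Y|}-\frac1{|2Y\pm Z_1\pm Z_2|}\Big).
\]
The function $U$ is even in each $Z_j$. Its quadratic part, and its lowest term involving both binaries, are
\begin{equation}\label{U}
U_2=-\sum_j\frac{3(Z_j\cdot Y)^2-|Z_j|^2|Y|^2}{4|Y|^5},\qquad
-(Z_1\cdot\nabla)^2(Z_2\cdot\nabla)^2\frac1{|v|}\Big|_{v=2Y}.
\end{equation}
The full Hamiltonian is the sum of the $d$ internal Hamiltonians, the Hamiltonian of $d$ point masses $4$ at the centers, and a tidal term $V$. Suppose that $Y=O(a)$ and $Z_j=O(b)$ in every cluster, with $b\ll a\ll1$. Up to $O(a^4+ab^2)$, the term $V$ is then a sum of one quadrupole term for each cluster. For our cluster this term is $V_Y+V_Z$, where
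\begin{equation}\label{V}
\begin{gathered}
V_Y=-8\mathcal T(Y),\qquad V_Z=-4\mathcal T(Z_1)-4\mathcal T(Z_2),\\
\mathcal T(v)=\sum_i\frac{3(v\cdot d_i)^2-|v|^2|d_i|^2}{|d_i|^5}.
\end{gathered}
\end{equation}

\subsection{Frequencies and scales}

Let $m,p$ be odd primes not dividing $d$, and put $N=2m$, $T_1=4\pi p$, $T=NT_1$. We use three large frequencies
\begin{equation}\label{freq}
\omega\in\frac1{2p}+4\Z,\qquad \Omega\in\omega+\frac1{4pm}+4\Z,\qquad \Gamma\in\frac1{2pm}+4\Z .
\end{equation}
Circular Kepler motions of $Y$ and $Z_j$ with frequencies $\omega$ and $\Omega$ have radii $a=(2\omega^2)^{-1/3}$, $b=(4\Omega^2)^{-1/3}$ and angular momenta $A=4a^2\omega$, $B=2b^2\Omega$. Define
\[
\e=a^{1/18},\qquad \delta=(\omega/\Omega)^{1/3},\qquad \varrho=B/A=2^{-5/3}\delta,\qquad \kappa=\frac{3\omega^2}{8\Omega}.
\]
We let $\e\to0$ with $a\Omega^3/\omega^4$ in a fixed compact subinterval of $(0,\infty)$. The frequency $\Gamma\asymp\omega\delta^2$ is chosen in Section~\ref{nf}. The orders of magnitude are
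\[
\begin{array}{ccccccccc}
a&b&A&B&\delta,\varrho&\Omega&\omega&\Gamma&\kappa\\ \hline
\e^{18}&\e^{28}&\e^{9}&\e^{14}&\e^{5}&\e^{-42}&\e^{-27}&\e^{-17}&\e^{-12}
\end{array}
\]
Constants in all estimates are independent of $\e$. We impose the nonresonance condition
\begin{equation}\label{NR}
\kappa,\quad \kappa(1+2\varrho),\quad 2\kappa\varrho\quad\text{have distance at least }\frac{\pi}{5T}\text{ from }\frac{2\pi}T\Z .
\end{equation}
This can be met for every large $\omega$. Indeed, as $\Omega$ runs through its allowed values, each of the three numbers moves monotonically over a range whose length tends to infinity, in steps that tend to zero and vary slowly. Each is therefore asymptotically equidistributed modulo $2\pi/T$, and \eqref{NR} fails for a proportion at most $3/5+o(1)$ of the values.

\subsection{The polygon of centers}

Let $R^3=\sum_{i=1}^{d-1}1/\sin(\pi i/d)$. For every inclination $\iota$, the circle
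\[
X^0(t)=R(\cos t+i\sin\iota\sin t,\ \cos\iota\sin t)
\]
solves the delay equation $\ddot X=4\sum_i d_i/|d_i|^3$. Let $L$ be the linearization at $X^0$, acting on $T/4$-periodic functions. It is symmetric. In the frame rotating with $X^0$ it acts on each Fourier mode $e^{i\nu t}$, $\nu\in\frac1{pm}\Z$, by a matrix $-\nu^2+O(1+|\nu|)$.

\begin{lemma}\label{polygon}
If $m$ and $p$ exceed a constant depending on $d$, the kernel of $L$ consists of the infinitesimal rigid motions of $X^0$.
\end{lemma}

\begin{proof}
The delays act on a mode through one of the $d$ characters of $\Z/d\Z$. So the determinant of its matrix is the value at $\nu$ of one of $d$ nonzero polynomials that do not depend on $m,p$. If $m,p$ exceed the denominators of their rational roots, every element $x$ of the kernel is $2\pi$-periodic. With $x_i=x(\cdot+iT/n)$, the quadratic form of $-L$ is
\[
\int |\dot x|^2-2\sum_i\frac{|x_i-x|^2}{|d_i|^3}+6\sum_i\frac{((x_i-x)\cdot d_i)^2}{|d_i|^5}.
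\]
On the $l$-th harmonic in the inertial frame, the first two terms give the factor $l^2-R^{-3}\sum_i\sin^2(\pi li/d)/\sin^3(\pi i/d)$. This vanishes for $|l|\le1$ and is positive otherwise. Hence $x$ is an affine function of $X^0$ and $(x_i-x)\cdot d_i\equiv0$. So $x$ is an infinitesimal rigid motion.
\end{proof}

Along $X^0$, the tensor $\sum_i d_i\otimes d_i/|d_i|^5$ has a radial eigenvalue $\mu_1>0$, a tangential eigenvalue $\mu_2\ge0$ and the normal eigenvalue $0$. We need
\[
\mu:=\mu_1-\mu_2=-(2R)^{-3}\sum_i\frac{\cos(2\pi i/d)}{\sin^3(\pi i/d)}\ne0 .
\]
For $d\le4$ no cosine is positive and one is negative. For $d=5$ the sum is $2(1.52\ldots-0.94\ldots)$. For $d\ge6$ write it as $\sum_i\cos(2\pi i/d)\,(\sin^{-3}(\pi i/d)-\sqrt8)-\sqrt8$. Each summand is nonnegative, and $i=1,d-1$ contribute at least $8-\sqrt8>\sqrt8$.

The parameter that will select the knot is
\begin{equation}\label{S}
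S=\frac{6\mu a\Omega}{R\kappa^2}=\frac{128\mu}{3R}\,\frac{a\Omega^3}{\omega^4}.
\end{equation}
We may confine $S$ to any compact interval of positive length on which it has the sign of $\mu$.

\section{A normal form for one cluster}\label{nf}

We use Poincar\'e variables \cite{AKN} for the Kepler problems of $Y$ (index $0$) and $Z_1,Z_2$. The mean longitudes are $\lambda_0,\lambda_1,\lambda_2$, with actions $A+BP_0$, $B(1+P_1)$, $B(1+P_2)$. The complex eccentricity and inclination variables, divided by $\sqrt B$, form a vector $\hat u=(\hat\xi,\hat\zeta)\in\C^3\times\C^3$. The Hamiltonian is then $H/B$, and $\hat u$ has velocity $-i\partial_{\bar{\hat u}}(H/B)$.

The vector $Y/a$ is an analytic function of $(\varrho P_0,\lambda_0,\sqrt\varrho\,\hat\xi_0,\sqrt\varrho\,\hat\zeta_0)$, and $Z_j/b$ is an analytic function of $(P_j,\lambda_j,\hat\xi_j,\hat\zeta_j)$. Horizontal parts are even in $\hat\zeta$ and heights are odd. To leading order in each component,
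\begin{equation}\label{kep}
Y=a\big(e^{i\lambda_0},\operatorname{Im}(e^{i\lambda_0}\bar\tau_0)\big),\qquad
Z_j=b\big(e^{i\lambda_j},\operatorname{Im}(e^{i\lambda_j}\bar\tau_j)\big),
\end{equation}
with \emph{tilts} $\tau_0=\sqrt{2\varrho}\,\hat\zeta_0$ and $\tau_j=\sqrt2\,\hat\zeta_j$. The velocities have the corresponding form. To second order in the eccentricities $e_j$ and the tilts, the mean of $U_2$ over the longitudes at $P=0$ is
\[
-\frac{b^2}{8a^3}\sum_{j=1,2}\Big(1+\tfrac32\big(e_j^2+e_0^2-|\tau_j-\tau_0|^2\big)\Big).
\]
After division by $B$, its quadratic part is the Hermitian form
\begin{equation}\label{Q0}
\langle Q_0u,u\rangle=\kappa\sum_{j=1,2}\big(|\zeta_j-\sqrt\varrho\,\zeta_0|^2-|\xi_j|^2-\varrho|\xi_0|^2\big).
\end{equation}
The eigenvalues of $Q_0$ are $0,\kappa,\kappa(1+2\varrho),-\kappa,-\kappa,-2\kappa\varrho$. Its kernel is spanned by $\zeta=(1,\sqrt\varrho,\sqrt\varrho)$.

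Write $\lambda_1=\theta+\chi$ and $\lambda_2=\theta-\frac\pi2-\chi$. For horizontal circular orbits, the mean over $\theta$ of the second term in \eqref{U} is a constant plus $\frac{9b^4}{256a^5}\cos4\chi$. With $P_j=\delta^5y_j$, this term and the Kepler energies give $B\omega\delta^7$ times the pendulum
\begin{equation}\label{pend}
-\tfrac34(y_1-y_2)^2+c_0\cos4\chi,\qquad c_0>0 .
\end{equation}
Fix a libration about $\chi=0$ of small amplitude $\eta>0$, independent of $\e$. Near it take action-angle variables $(I_\psi,\psi)$, with $\psi$ increasing in time, in which \eqref{pend} is $h_1(I_\psi)$ and $h_1''\ne0$. The libration has action $I_\psi^0$ and is given by an odd function
\[
\chi(\psi)=\eta\sin\psi+O(\eta^2),\qquad \chi(\psi+\pi)=-\chi(\psi).
\]

We keep track of five symmetries of $H$. With $\varphi=\lambda_0$, they act as follows.
\begin{itemize}
\item Rotation about the vertical shifts $\theta$ and $\varphi$ by an angle and multiplies $u$ by the corresponding phase.
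\item Reflection in the horizontal plane changes the sign of $\zeta$.
\item The inversion $v\mapsto-v$ adds $(\pi,\pi,0)$ to $(\theta,\varphi,\psi)$, changes the sign of $\xi$ and fixes $\zeta$.
\item The relabeling $g$ adds $(-\frac\pi2,\pi,\pi)$ to $(\theta,\varphi,\psi)$. It acts on $u$ by a signed permutation which fixes $\zeta_0$ and exchanges $\zeta_1,\zeta_2$.
\item The \emph{reversal} combines $t\mapsto-t$, the half turn about $\mathbf e$, and the relabeling $Z_2\mapsto-Z_2$. It changes the sign of the three angles and conjugates $\zeta$.
\end{itemize}

\begin{proposition}\label{normal}
For small $\delta$ there are analytic canonical coordinates $I=(I_\theta,I_\varphi,I_\psi)$, $\vartheta=(\theta,\varphi,\psi)$, $u=(\xi,\zeta)$, on a fixed complex neighborhood of the torus $I=I^0=(0,0,I^0_\psi)$, $u=0$. The momenta conjugate to $\vartheta$ are $(\delta^5I_\theta,I_\varphi,\delta^5I_\psi)$, and the symmetries act as above. Up to a constant,
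\[
\frac{H}{B\omega}=\delta^2I_\theta+h_0(I_\varphi)+\delta^3f_1(I_\varphi,u)+\delta^7f_2(I,u)+O(\delta^{200}+|u|^{200}).
\]
Here $h_0'=(1+\varrho I_\varphi)^{-3}$, the functions $f_1,f_2$ are bounded and invariant under $u\mapsto e^{i\alpha}u$, and
\[
f_2(I,0)=-\tfrac34I_\theta^2+h_1(I_\psi)+O(\delta^{1/2}).
\]
For $I_\varphi=O(\delta^2)$, the part of $\omega(\delta^3f_1+\delta^7f_2)$ quadratic in $u$ has matrix $Q_0+O(\e^3)$. Moreover
\begin{equation}\label{change}
(P_0,\lambda_0,\hat u)=(I_\varphi,\varphi,u)+\delta^3\Phi(I_\varphi,\varphi,u)+O(\delta^5),\qquad P_1,P_2=O(\delta^5),
\end{equation}
with $\Phi$ bounded, and $\lambda_1=\theta+\chi(\psi)+o(1)$ as $(\delta,I,u)\to(0,I^0,0)$.
\end{proposition}

\begin{proof}
Let $\mathcal R$ be the ring of power series in $\delta^{1/2},P_1,P_2,\hat u,\bar{\hat u}$ whose coefficients are polynomials in $P_0$ and trigonometric polynomials in the longitudes. Then
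\[
\frac H{B\omega}=-\sum_{j=1,2}\frac{\delta^{-3}}{2(1+P_j)^2}+h_0(P_0)+\delta^3F_2+\delta^7F_4,\qquad F_2,F_4\in\mathcal R,
\]
where $F_2$ comes from $U_2$. We make three eliminations by Lie series. Each generator is taken with zero mean, so that the symmetries are preserved.

\emph{Step 1.} On the harmonic $e^{i(k_0\lambda_0+k_1\lambda_1+k_2\lambda_2)}$ with $k_1+k_2\ne0$, the bracket with the Kepler terms is multiplication by $\delta^{-3}$ times a unit of $\mathcal R$. A generator in $\delta^6\mathcal R$ therefore removes all these harmonics. It replaces $F_2,F_4$ by their means over $\theta$ and adds a term in $\delta^9\mathcal R$. Each summand of $U_2$ involves only one binary, so the mean of $F_2$ depends on neither $\lambda_1$ nor $\lambda_2$.

\emph{Step 2.} Substitute $P_j=\delta^5y_j$ and put $I_\theta=y_1+y_2$. Let $\mathcal R_1$ consist of the $\theta$-independent series whose coefficients are now also polynomial in $y_1,y_2$. Let $\mathcal R_0$ consist of those independent of $y_1,y_2,\chi$. The Hamiltonian is $\delta^2I_\theta+h_0$ plus an element of $\mathcal M=\delta^3\mathcal R_0+\delta^7\mathcal R_1$. The bracket in $(y_j,\lambda_j)$ carries a factor $\delta^{-5}$, but vanishes if one entry is in $\mathcal R_0$. Thus
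\[
\{\mathcal M,\mathcal M\}\subset\delta^6\mathcal R_0+\delta^9\mathcal R_1\subset\delta^2\mathcal M .
\]
Since $h_0'$ is a unit, a generator in $\mathcal M$ removes $\lambda_0$. It changes $(P_0,\lambda_0,\hat u)$ by elements of $\mathcal M$, and $(y_j,\lambda_j)$ by $O(\delta^2)$. The new Hamiltonian is the mean of the old one modulo $\delta^6\mathcal R_0+\delta^9\mathcal R_1$. This gives \eqref{Q0} with error $O(\omega\delta^6)=O(\e^3)$, and \eqref{pend}. Because $\theta$ and $\lambda_0$ are now absent, rotation invariance becomes invariance under $u\mapsto e^{i\alpha}u$.

\emph{Step 3.} Pass to the variables $(I_\psi,\psi)$. The terms that depend on $\psi$ lie in $\delta^7\mathcal J$, where $\mathcal J$ is the ideal generated by $\delta^{1/2}$ and the monomials $u_i\bar u_j$. Since $h_1'\ne0$, they are removed order by order by a generator in $\delta^5\mathcal J$. Its bracket with $\delta^7h_1$ cancels the current term, and all its other brackets have higher order in $(\delta^{1/2},u)$. This changes $(P_0,\lambda_0,u)$ by $O(\delta^5)$, and the other variables by $O(\delta^{1/2}+|u|^2)$.

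Finally, truncate the three generators at a sufficiently high order and take their time-one flows.
\end{proof}

Choose $\Gamma$ in \eqref{freq} within distance $4$ of $\omega\delta^2h_1'(I^0_\psi)$. At $u=0$ the normal form has frequencies $(\Omega,\omega,\Gamma)$ when
\[
\partial_{I_\theta}f_2=0,\qquad h_0'+\delta^3\partial_{I_\varphi}f_1+\delta^7\partial_{I_\varphi}f_2=1,\qquad \partial_{I_\psi}f_2=\Gamma/(\omega\delta^2).
\]
After division of the second equation by $\varrho$, the implicit function theorem gives a solution $I^*=I^0+o(1)$ with $I^*_\varphi=O(\delta^2)$. Let $Q=Q_0+O(\e^3)$ be the Hermitian matrix of the quadratic part at $I^*$.

The small eigenvalue of $Q$ is in fact $O(\e^{200})$. To see this, note that $H$ conserves the horizontal angular momentum of the cluster. Its part linear in $u$ is, after normalization, a form $l(\vartheta)\zeta$ with $l=(1,0,0)+o(1)$. Averaging the conservation law over $\vartheta$ gives $\langle l\rangle Q=O(\e^{200})$. We move this eigenvalue into the remainder. Then $Q$ has a one-dimensional kernel. By the symmetries it is spanned by a real, $g$-invariant vector $v_0$ in the $\zeta$-space. The orthogonal projection $\Pi$ onto it differs from the one for $Q_0$ by $O(\e^3/\kappa)=O(\e^{15})$.

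\section{The Fourier map and its estimates}\label{four}

\subsection{The algebra and the equations}

We seek the unknowns as functions of $\Theta=(t,\Theta')\in\mathbb T\times\mathbb T^3$, to be evaluated on the line $\Theta=\bm\nu t$, where $\bm\nu=(1,\Omega,\omega,\Gamma)$. A dot then means $\bm\nu\cdot\partial_\Theta$, and a delay is a translation of $\mathbb T^4$. We work in the Banach algebra with norm
\[
\|f\|=\sum_{\mathbf k\in\Z^4}|f_{\mathbf k}|(1+|\mathbf k|)^{200}.
\]
Composition with a bounded analytic function, defined on a fixed complex neighborhood, is bounded and Lipschitz on a small ball of this algebra. Both constants are proportional to the supremum of the function.

The mode $\mathbf k$ has frequency $\nu=\mathbf k\cdot\bm\nu\in\frac{2\pi}T\Z$. The \emph{slow part} $f^s(t)$ is the mean of $f$ over $\Theta'$. The modes with $|\mathbf k|>1/\e$ contribute $O(\e^{200}\|f\|)$ to the unweighted $\ell^1$ norm, and will be negligible. For the others,
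\begin{equation}\label{fast}
|\nu|\gtrsim\e^{-17}\quad\text{unless the mode is slow.}
\end{equation}

Put $X=X^0+x$, $\vartheta=\Theta'+\sigma$ and $I=I^*+(\e^{17}J_\theta,\e^{22}J_\varphi,\e^{17}J_\psi)$. We restrict $(x,u,\sigma,J)$ to the closed subspace on which
\begin{itemize}
\item[(i)] translation by $\bm\nu T/4\equiv(0,-\frac\pi2,\pi,\pi)$ fixes $X$ and acts on the cluster by $g$;
\item[(ii)] translation by $(\pi,\pi,\pi,0)$ acts by the inversion;
\item[(iii)] $\Theta\mapsto-\Theta$ acts by the reversal.
\end{itemize}
The equations of motion respect these conditions. For $|x|\le\e^{30}$, $|u|\le\e^{24}$, and $\sigma,J$ in a fixed small complex ball, they take the form
\begin{equation}\label{sys}
\begin{aligned}
Lx&=O(\e^{36}), &\qquad \dot u+iQu&=O(\e^{24.5}),\\
\dot\sigma-MJ&=O(\e^{17}), & \dot J&=E(t,\vartheta)+O(\e^{16}).
\end{aligned}
\end{equation}
Here $M$ is a constant matrix, $M$ and $M^{-1}$ are bounded, and $E$ is bounded with zero mean in $\vartheta$.

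We verify this using Cauchy estimates. By \eqref{V} and \eqref{change}, $V_Y/B=O(\e^{22})$, and it depends on $I_\theta,I_\psi,\theta,\psi$ only through a term $O(\e^{47})$. Its $u$-derivative is $O(\e^{22}\sqrt\varrho)=O(\e^{24.5})$. Also $V_Z/B=O(\e^{42})$, and the remainder in $V/B$ is $O(\e^{58})$. The equations for $J$ are
\[
\dot J_\varphi=-\e^{-22}\partial_\varphi (V/B),\qquad \dot J_{\theta,\psi}=-\e^{-17}\delta^{-5}\partial_{\theta,\psi}(V/B),
\]
up to negligible terms. We take for $E$ the contribution of $V_Y+V_Z$ at $x=u=J=0$. Its components are derivatives in the angles, so they have zero mean. The scaled Hessian $M$ of the normal form is diagonal up to $o(1)$. Its diagonal entries are asymptotic to $-\frac32\omega\delta^2\e^{17}$, $-3\omega\varrho\e^{22}$ and $h_1''\omega\delta^2\e^{17}$, all of order one. The other terms of the normal form contribute $O(\e^{17})$ to $\dot\sigma$, and
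\begin{equation}\label{nl}
O\big(\e^{10}|J||u|+\kappa|u|^3+\e^{200}\big)
\end{equation}
to $\dot u$. This proves \eqref{sys}.

Next we remove $E$. Let $W(t,\vartheta)$ solve $\bm\nu\cdot\partial W=E$ on the modes $|\mathbf k|\le1/\e$, and let its other modes and its slow part vanish. By \eqref{fast}, $W=O(\e^{17})$ on a slightly smaller domain. Replacing $J$ by $J-W(t,\vartheta)$ gives \eqref{sys} with $E=0$.

\subsection{Existence}

\begin{proposition}\label{exist}
Assume \eqref{NR} and let $\e$ be small. For some $\iota=O(\e^{15})$ there is a solution of Newton's equations of the above form, with
\[
\|x\|=O(\e^{36}),\qquad \|u\|=O(\e^{24.5}),\qquad \|\sigma\|+\|J\|=O(\e^{16}),\qquad \Pi\zeta^s(\pi/2)=0 .
\]
\end{proposition}

\begin{proof}
We invert the left sides of \eqref{sys} mode by mode. At a mode whose matrix is singular we discard the component of the right side orthogonal to the range, and take the solution orthogonal to the kernel. By Lemma~\ref{polygon} and \eqref{NR}, this happens only for the rigid motions in the first equation, for $v_0$ at $\nu=0$ in the second, and for $\nu=0$ in the fourth. Since $\nu$ lies in a fixed lattice, the resulting operator is bounded uniformly in $\e$. It preserves (i)--(iii).

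By (ii) and (iii), $\zeta^s$ is $\pi$-periodic and $\zeta^s(-t)=\overline{\zeta^s(t)}$. So $\zeta^s(\pi/2)$ is real. We add a constant real multiple of $v_0$ to make $\Pi\zeta^s(\pi/2)=0$.

In the variables $(\e^{-30}x,\e^{-24}u,\sigma,J)$, all the right sides are $O(\e^{1/2})$ on a fixed complex domain. We therefore obtain a contraction. Its fixed point has the stated size and depends continuously on $\iota\in[-\frac12,\frac12]$.

Restrict the fixed point to the line $\Theta=\bm\nu t$. It solves the equations up to the discarded terms, which are constrained by (iii). The right side of the fourth equation is odd in $t$, so nothing is lost there. The first equation holds up to $\alpha_1\mathbf e+\alpha_2\,\mathbf e\times X^0$, and the second up to $i\alpha_0v_0$, with $\alpha_0,\alpha_1,\alpha_2$ real.

To find $\alpha_0$, we use \eqref{V}, \eqref{kep}, \eqref{change} and \eqref{nl} to write the equation for $\zeta$ as
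\begin{equation}\label{zeta}
\dot\zeta+iQ\zeta=\big(F(t,\Theta'),0,0\big)+O(\e^{39.5}).
\end{equation}
Here $F=O(\e^{24.5})$ is $-i\partial_{\bar\zeta_0}V_Y/B$, evaluated on $X^0$ and the horizontal circular motion of $Y$. The error is dominated by the relative correction $O(\delta^3)$ in \eqref{change}. Besides its slow part, $F$ has only the harmonics $\pm2$ in $\varphi$. The mean of $V_Y$ over $\varphi$ has linear part $-24a^2\sum_i(d_i)_z\operatorname{Im}((d_i)_h\bar\tau_0)/|d_i|^5$. Hence
\begin{equation}\label{Fs}
\begin{aligned}
\sqrt{2\varrho}\,F^s&=\frac6\omega\sum_i\frac{(d_i)_z(d_i)_h}{|d_i|^5}\\
&=\frac{6\cos\iota}\omega\Big(\mu\sin t\cos t+i\sin\iota\,(\mu_1\sin^2t+\mu_2\cos^2t)\Big).
\end{aligned}
\end{equation}
So $\alpha_0$ is a fixed nonzero multiple of $\sin\iota\cos\iota+O(\e^{15})$. It vanishes at some $\iota=O(\e^{15})$, by the intermediate value theorem.

For this $\iota$ we have a periodic solution of Newton's equations with an added external force. The force is the same for the four bodies of a cluster, and equals the appropriate time shift of $\alpha_1\mathbf e+\alpha_2\,\mathbf e\times X^0$. Periodicity of the total momentum gives $\alpha_1=0$. Periodicity of the total angular momentum about $\mathbf e$ gives $\alpha_2\int(\mathbf e\times X)\cdot(\mathbf e\times X^0)\,dt=0$. Hence $\alpha_2=0$.
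\end{proof}

\subsection{The shape of the solution}

Put $t_j=(2j+1)\pi/2$, and let $s=s(t)$ be the distance from $t$ to the nearest $t_j$.

\begin{proposition}\label{shape}
After a small rotation about $\mathbf e$, the choreography of Proposition~\ref{exist} is $q=c+b(e^{i\beta},0)+e$, where the core $c$ is $T_1$-periodic and
\begin{align}
c_h&=R\cos t+iy_0+ae^{i\omega t}+o(\e^{27}), & c_z&=z_0+o(\e^{27}s+\e^{54}),\label{c0}\\
\dot c_h&=ia\omega e^{i\omega t}(1+o(1)), & \dot c_z&=\dot z_0-\tfrac{RS}\Omega\cos\omega t+O(\e^{18}s)+o(\e^{42}),\label{c1}\\
\beta&=\Omega t+\chi(\Gamma t)+o(1), & \dot\beta&=\Omega(1+o(1)),\label{beta}\\
e_h&=o(\e^{33}),\quad \dot e=o(b\Omega), & e_z&=o(\e^{42}s+\e^{84}).\label{err}
\end{align}
The functions $y_0,z_0$ are $2\pi$-periodic and invariant under $t\mapsto\pi-t$, and $(y_0,z_0)\to(0,R\sin t)$ in $C^3$.
\end{proposition}

\begin{proof}
\emph{The lag.} The function $\zeta^s$ takes the same real value at all $t_j$, and this value is orthogonal to $v_0$. On the orthogonal complement of $v_0$ in the $\zeta$-space, $Q=\kappa(1+o(1))$. So the slow part of the error in \eqref{zeta} contributes $O(\e^{39.5}/\kappa)=O(\e^{51.5})$ to this value. The same holds for the terms of \eqref{Fs} that involve $\iota$. What remains of the slow forcing is $v\sin2t$, where
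\[
v=\frac{3\mu}{\omega\sqrt{2\varrho}}(1-\Pi)(1,0,0)=-\frac{3\mu}{\sqrt2\,\omega}\big((0,1,1)+o(1)\big).
\]
The response is $(Q^2-4)^{-1}(2\cos2t-iQ\sin2t)v$. Therefore $\zeta^s(t_j)=O(\e^{51})$ and
\[
\tau:=\sqrt2\,\zeta_1^s(t_j)=\frac{6\mu}{\omega\kappa^2}(1+o(1)),\qquad a\omega\tau=\frac{RS}\Omega(1+o(1)).
\]

At the fast modes we use \eqref{fast} and
\begin{equation}\label{resolv}
(i\nu+iQ)^{-1}=(i\nu)^{-1}\big(1+O(\kappa/|\nu|)\big).
\end{equation}
The forcing $F-F^s$ contributes $O(\e^{51.5})$ to $\zeta_0$ and $O(\e^{66.5})$ to $\zeta_1$. The error in \eqref{zeta} contributes $O(\e^{56.5})$. By parity, $\hat\zeta=\zeta+O(\delta^3|\zeta|)$. Since $\dot\zeta^s=O(\e^{24.5})$, we obtain
\begin{equation}\label{tilts}
\begin{gathered}
\zeta=O(\e^{51}+\e^{24.5}s),\qquad \tau_0=O(\e^{53.5}+\e^{27}s),\\
\tau_1=\tau+O(\e^{56.5}+\e^{24.5}s).
\end{gathered}
\end{equation}
Similarly $x-x^s=O(\e^{70})$, with time derivative $O(\e^{53})$.

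\emph{Comparison of different passes.} A time shift by $T_1$ changes only the $\theta$ and $\psi$ coordinates of $\Theta$. Let $Df$ be $f$ minus its mean over these two coordinates, measured in the unweighted $\ell^1$ norm. By \eqref{fast},
\[
Dx=O(\e^{70}),\qquad Du=O(\e^{41.5}),\qquad D\sigma=O(\e^{33}),\qquad DI_\varphi=O(\e^{38}).
\]
We insert these bounds in the equations. The force on $X$ depends explicitly on $\theta,\psi,I_\theta,I_\psi$ only through terms $O(\e^{56})$. Hence $LDx=O(\e^{56})$, and $Dx=O(\e^{90})$.

In the equation for $\zeta$, the contribution of $V_Y$ to $D$ of the right side is $O(\e^{24.5}\delta^5)=O(\e^{49.5})$, and that of \eqref{nl} is $O(\e^{50.5})$. The term $V_Z$ contributes $O(\e^{42})$, but by \eqref{change} only $O(\e^{57})$ in the component $\zeta_0$. So \eqref{resolv} gives
\[
D\zeta=O(\e^{59}),\qquad D\zeta_0=O\big(\e^{17}(\e^{49.5}+\e^5\e^{42})\big)=O(\e^{64}).
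\]
By \eqref{change}, $Y_z$ is $a\sqrt\varrho\asymp\e^{20.5}$ times a linear form in $\zeta$. Its coefficients are bounded, those of $\zeta_1,\zeta_2$ are $O(\delta^3)$, and all change by $O(\e^{24.5})$ from one pass to another. With \eqref{tilts}, it follows that under a shift by any multiple of $T_1$,
\begin{equation}\label{passes}
\begin{gathered}
(X+Y)_h\text{ changes by }O(\e^{42.5}),\\
(X+Y)_z\text{ changes by }O(\e^{84.5}+\e^{69.5}s).
\end{gathered}
\end{equation}

\emph{Conclusion.} Rotate about $\mathbf e$ so that the plane $v_z=\tau\operatorname{Im}v_h$ becomes horizontal. This preserves \eqref{passes}. By \eqref{kep}, \eqref{change} and \eqref{tilts}, we now have
\begin{gather*}
Y_h=ae^{i\omega t}(1+O(\e^{15})),\qquad Y_z=O(\e^{69}+\e^{45}s),\\
\dot Y_z=-a\omega\tau\cos\omega t+o(\e^{42})+O(\e^{18}s),\\
|Z_h|=b(1+O(\e^{15})),\qquad Z_z=O(\e^{84.5}+\e^{52.5}s).
\end{gather*}
The velocities of $Y$ and $Z$ are those of circular motion up to a relative error $o(1)$. Let $c$ be the mean of $(X+Y)(t+kT_1)$ over $0\le k<N$, and let $\beta$ be the polar angle of $Z_h$. Take $y_0=\operatorname{Im}X^s_h$ and $z_0=X^s_z$, which are invariant under $t\mapsto\pi-t$ by (ii) and (iii). All the assertions follow.
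\end{proof}

\section{The topology of the path}\label{top}

By \eqref{freq}, $\omega t_j\equiv\varphi_j$ and $(\Omega-\omega)t_j\equiv x_j$ modulo $2\pi$, where
\[
\varphi_j=\frac{(2j+1)\pi}{4p},\qquad x_j=\frac{\varphi_j}N=(2j+1)x_0 .
\]
Also $\Gamma t_j\equiv2x_j$. Define the \emph{offsets} and \emph{fold angles}
\begin{equation}\label{off}
o_j=-(-1)^jS\cos\varphi_j,\qquad \gamma_j=x_j+o_j+\chi(2x_j).
\end{equation}
By \eqref{c1}, $\dot c_z$ vanishes only at times $t_j+o_j/\Omega+o(1/\Omega)$. There $\beta-\omega t\equiv\gamma_j+o(1)$. The core descends from fold $j$ to fold $j+1$ when $j$ is even, and rises when $j$ is odd. The $N$ passes over fold $j$ have angles $\gamma_{j+4pk}$, $k\in\Z/N\Z$. We assume that throughout the interval of values of $S$,
\begin{equation}\label{gen}
\gamma_{j+4pk}+\gamma_{j+4pl}\notin2\pi\Z\qquad\text{for all }j,k,l .
\end{equation}

\subsection{Embeddedness}

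\begin{lemma}\label{coarse}
If a curve satisfying \eqref{c0} takes the same value at $t$ and $t'$, then $t'\equiv t+o(\e^{27})$ modulo $T_1$.
\end{lemma}

\begin{proof}
The function $z_0$ depends only on the distance from $t$ to $\frac\pi2+2\pi\Z$, and $|\dot z_0|\asymp s$. Equality of heights therefore gives, for some integer $j$, either $t'=t+2\pi j+o(\e^{27})$ or $t'=2t_j-t+o(\e^{27})$. In the first case the horizontal parts give $e^{2\pi ij\omega}=1+o(1)$, so $2p$ divides $j$. In the second case they give
\[
-2R\cos t+2ia\sin\tfrac{\omega(t'-t)}2\;e^{i(\varphi_j+o(1))}=o(\e^{27}).
\]
Since $\cos\varphi_j\ne0$, the two terms have transverse directions. Hence $\cos t=o(\e^{27})$, and we are back in the first case.
\end{proof}

\begin{lemma}\label{fine}
For small $\e$, the curve $q$ is an embedding of $\R/T\Z$. It is isotopic to $c+b'(e^{i\beta},0)$ for every $0<b'\le b$.
\end{lemma}

\begin{proof}
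First multiply $e$ by a factor decreasing from $1$ to $0$. Then decrease the radius from $b$ to $b'$. We show that all these curves are embedded, arguing along sequences $\e\to0$. They all satisfy \eqref{c0}. So a double point occurs at times $t$ and $t''+kT_1$ with $t''-t=o(\e^{27})$. The horizontal parts and \eqref{c1} then give $t''-t=O(b/a\omega)=O(\e^{37})$.

Suppose that $t''=t$, or that the radius is $b$ and $t''-t=o(\e^{42})$. Then the two values of $e^{i\beta}$ agree up to $o(1)$. By \eqref{beta}, the $N$ passes are within $\eta+o(1)$ of the vertices of a regular $N$-gon. Hence $N$ divides $k$. If the radius is $b$, the horizontal velocity is nonzero and nearly constant between $t$ and $t''$. Thus $t''=t$, and there is no double point.

In the remaining cases $t''\ne t$, and either $e$ has been removed or $|t''-t|\gtrsim\e^{42}$. Let $\bar t=(t+t'')/2$. By \eqref{err}, equality of heights shows that the mean of $\dot c_z$ between $t$ and $t''$ is $o(s(\bar t)+\e^{42})$. By \eqref{c1}, this mean is
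\[
\dot z_0(\bar t)-\tfrac{RS}\Omega\cos\omega\bar t+o(s(\bar t)+\e^{42}).
\]
Hence $\bar t=t_j+o_j/\Omega+o(1/\Omega)$ for some $j$. The error $e_h$, if present, is $o(a\omega|t''-t|)$. So equality of the horizontal parts says that
\[
ia\omega(t''-t)e^{i\varphi_j}(1+o(1))
\]
is a real multiple of $ie^{i\bar\beta}$, where $\bar\beta$ is the mean of the two values of $\beta$. Since $\Gamma(t''-t)=o(1)$, we have $2(\bar\beta-\varphi_j)\equiv\gamma_j+\gamma_{j+4pk}+o(1)$. This contradicts \eqref{gen}.

Finally, the curves are immersed. This is clear when the radius is $b$. Otherwise a zero of the velocity would lie at a fold and have $\gamma_j\in\pi\Z+o(1)$, against \eqref{gen} with $k=l$.
\end{proof}

\subsection{Reading off the braid}\label{rule}

Consider an embedded closed curve with unit tangent $\mathbf t$ and a horizontal unit normal field $\mathbf n=(e^{i\alpha},0)$. The projection of $(e^{i\beta_k},0)$ to the normal plane has coordinates
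\[
\big(\cos(\beta_k-\alpha),\ \mathbf t_z\sin(\beta_k-\alpha)\big)
\]
in the frame $(\mathbf n,\mathbf t\times\mathbf n)$. Suppose that the $e^{i\beta_k}$ are distinct and are permuted after one period, and that the first coordinates are distinct wherever $\mathbf t_z=0$. Then small displacements in the directions $(e^{i\beta_k},0)$ form a closed braid with these coordinates. Its diagram obeys the following rule.

\begin{quote}
Strands $k$ and $l$ cross when $\beta_k+\beta_l-2\alpha$ passes through $2\pi\Z$. With a fixed sign convention, the sign of the crossing is the direction of this passage times the sign of $\mathbf t_z$.
\end{quote}

An extra full turn of all the strands inserts the full twist $\Delta^2$ on a rising arc, and $\Delta^{-2}$ on a descending arc. Since $\Delta^2$ is central, full turns may be discarded when their signed total is zero.

\begin{lemma}\label{core}
The core $c$ is an unknot. Its framing by $(e^{i\omega t},0)$ has linking number $\ell\in\{0,\pm2,\pm4\}$, where $\ell$ depends only on $p$.
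\end{lemma}

\begin{proof}
Put $c_{a'}=(R\cos t+a'e^{i\omega t},R\sin t)$. By Lemma~\ref{coarse} and \eqref{c1}, linear interpolation from $c$ to $c_a$ is an isotopy, along which the framing stays transverse. The proof of Lemma~\ref{coarse}, with no error terms, shows that $c_{a'}$ is injective for $0<a'\le a$. It is immersed because $\cos\varphi_j\neq0$.

For small $a'$, apply the rule to the vertical circle, with $\alpha=\pi/2$. After discarding full turns we may take $\omega=1/(2p)$. The braid has $2p$ strands. They cross at $t\equiv0$, in $p$ pairs, and at $t\equiv\pi$, in $p-1$ pairs; here we use that $p$ is odd. A knot which is the closure of a braid with $2p$ strands and $2p-1$ crossings bounds a disc, by Seifert's algorithm. So $c$ is an unknot.

The two groups of crossings have opposite signs, so the writhe is $\pm1$. A strand crosses its own radial push-off only when $\sin(t/2p)=0$, which happens twice. So for small $a'$ the linking number of the framing is $0$ or $\pm2$.

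As $a'$ grows to $a$, this number jumps whenever the framing becomes tangent. This can occur only at the times $t_j$, where the horizontal velocity is
\[
e^{i\varphi_j}\big(-(-1)^jR\cos\varphi_j+i(a'\omega+(-1)^jR\sin\varphi_j)\big).
\]
Since $a\omega\to\infty$, there is exactly one jump for each $j$ modulo $4p$ with $(-1)^j\sin\varphi_j<0$. The jump is the local degree of the normal part of the framing, as a function of $(t,a')$. Up to a universal sign, it is the direction in which the velocity crosses the line $\R e^{i\varphi_j}$, times the sign of the second derivative of the height. This product is $\operatorname{sign}\cos\varphi_j$. The four quadrants contain $\frac{p-1}2,\frac{p+1}2,\frac{p+1}2,\frac{p-1}2$ of the relevant angles $\varphi_j$. So the jumps add up to $\pm2$.
\end{proof}

\section{Results}\label{res}

The offsets satisfy
\begin{equation}\label{sym}
o_{-1-j}=-o_j,\qquad o_{j+2p}=-o_j .
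\end{equation}
They are therefore determined by $o_0,\dots,o_{p-1}$.

\begin{lemma}\label{kron}
There are signs $s_0,\dots,s_{p-1}$, with $s_{j+2}=-s_j$, such that as $S$ runs over either half-line, the vectors $(o_0,\dots,o_{p-1})$ are dense modulo $2\pi$ in the torus $\sum s_jo_j\equiv0$.
\end{lemma}

\begin{proof}
By Kronecker's theorem, the closure of a half-line through the origin of a torus is cut out by the integer relations among its direction numbers. Let $w=e^{i\pi/4p}$, and let $z=-e^{i\pi/p}$, a primitive $p$-th root of unity. The numbers $\operatorname{Re}(wz^l)=(-1)^l\cos\varphi_{2l}$, $0\le l<p$, agree up to order and sign with $\cos\varphi_0,\dots,\cos\varphi_{p-1}$, because $\cos\varphi_{2p-1-j}=-\cos\varphi_j$. Their sum is zero. This is a relation whose signs satisfy $s_{j+2}=-s_j$.

Suppose that $\operatorname{Re}(w\alpha)=0$, where $\alpha=\sum r_lz^l$ with $r_l$ rational. If $\alpha\ne0$, then $w^2=-\bar\alpha/\alpha\in\mathbb Q(z)$. This is impossible, since $w^2$ has order $4p$. So $\alpha=0$, and all the $r_l$ are equal.
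\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1: the braid word.} We use standard facts about braids \cite{Bi}. Place the strands at points $1,\dots,N$ in cyclic order on a circle. Let $\rho_N$ be the braid that moves each point to the next. It is a product in which each Artin generator occurs once. Let $A_{kl}$ be the full twist about the chord from $k$ to $l$. These twists generate the pure braid group.

By Alexander's theorem, $K$ is the closure of a braid on some number $r$ of strands. After a conjugation this braid is $\rho_rw$ with $w$ pure. Choose a prime $m>\max(2r,d)$ allowed by Lemma~\ref{polygon}, and let $N=2m$. Regard $w$ as a braid on the strands $1,\dots,r$, and let $w^+$ be its copy on $m+1,\dots,m+r$. Put
\[
B_{kl}=A_{kl}A_{k+m,l+m}\quad(l\ne k,\,k+m),\qquad B_{k,k+m}=A_{k,k+m}.
\]
Then $ww^+$ is a word in the $B_{kl}^{\pm1}$. So is $\Delta^2$. Indeed, turn a generic centrally symmetric configuration on the circle through the angle $\pi$. Each pair crosses once, simultaneously with its antipodal pair, and changing all these crossings multiplies the braid by $\Delta^{-2}$.

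For each $\ell\in\{0,\pm2,\pm4\}$, write $W_\ell=\Delta^{-\ell}ww^+$ as a word in the $B_{kl}^{\pm1}$. Choose a prime $p>d$, allowed by Lemma~\ref{polygon}, that exceeds four times the length of each of these five words. Let $\ell$ now be the number in Lemma~\ref{core}. We fix its sign so that a braid closed up in this framing of the core is the ordinary closure of its product with $\Delta^{2\ell}$.

\emph{Step 2: the target offsets.} We first treat the $o_j$ as free real parameters subject to \eqref{sym}. By \eqref{off}, the mean angle of strands $k,l$ at fold $j$ is
\begin{equation}\label{mean}
x_j+o_j+\frac{\pi(k+l)}N+\eta\sin\Big(2x_j+\frac{2\pi(k+l)}N\Big)\cos\frac{2\pi(k-l)}N+O(\eta^2).
\end{equation}
Between folds we interpolate the angles linearly. Two strands cross when their mean angle passes through $\pi\Z$. Call the components of $\R\setminus\frac\pi N\Z$ \emph{chambers}, and note that $\pi/N=4px_0$. If $x_j+o_j$ and $x_{j+1}+o_{j+1}$ lie in a fixed compact part of one chamber, then for small $\eta$ there is no crossing on this arc.

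Assign the folds $j,\dots,j+3$, with $j=4i$, to the letter $B_{kl}^{\pm1}$ in position $i=0,1,\dots$ of $W_\ell$. Put $C=\cos(2\pi(k-l)/N)$. Let $\epsilon_0>0$ be less than the smallest gap between distinct values of $\cos(2\pi\Z/N)$. For $j'=j,j+1$ define
\begin{equation}\label{target}
\begin{aligned}
o_{j'}&=-x_{j'}-\frac{\pi(k+l)}N-\eta\sin\Big(2x_{j'}+\frac{2\pi(k+l)}N\Big)\big(C\pm(-1)^{j'}\epsilon_0\big),\\
o_{j'+2}&=o_{j'}.
\end{aligned}
\end{equation}
Set the remaining offsets in $0\le j<p$ equal to zero, and extend by \eqref{sym}. Then $\sum s_jo_j=0$, since $s_{j+2}=-s_j$.

We list the crossings on descending arcs. Consider first the arc from $j$ to $j+1$. Since $0<2x_{j'}<\pi/N$, the two sines in \eqref{target} are nonzero and have the same sign. By \eqref{mean}, a pair $k',l'$ crosses on this arc exactly when
\[
k'+l'\equiv k+l\pmod N,\qquad \cos(2\pi(k'-l')/N)=C .
\]
This singles out $\{k,l\}$ and $\{k+m,l+m\}$. They cross in the same direction, which we select by the sign in \eqref{target}.

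At the folds $j+2$ and $j+3$, the value of $x+o$ is $-\pi(k+l)/N+4x_0+O(\eta)$. So that arc has no crossing. At the folds $j+2p,\dots,j+2p+3$, the values of $x+o$ are $\pi(k+l+1)/N+O(\eta)$ plus, respectively,
\[
(4j+2)x_0,\qquad(4j+6)x_0,\qquad(4j+6)x_0,\qquad(4j+10)x_0 .
\]
They lie in one chamber, because $j+3<p$. A descending arc with zero offsets runs from $(4i+1)x_0$ to $(4i+3)x_0$ for some integer $i$, again in one chamber. All the other descending arcs are images of those just considered under the symmetry $\gamma_{-1-j}=-\gamma_j$.

Fix $\eta$ so small that these conclusions hold. Formula \eqref{mean} then also gives \eqref{gen}. All these conditions are open in the offsets. By Lemma~\ref{kron}, there is a compact interval of values of $S$, with the sign of $\mu$, on which the true offsets \eqref{off} are so close to the targets modulo $2\pi$ that the conditions persist.

\emph{Step 3: the knot.} Take $\e$ small, with $S$ in this interval and with \eqref{NR} satisfied. Proposition~\ref{exist} gives a choreography. By Lemma~\ref{fine} its path is embedded, so in particular there are no collisions. The path is isotopic to a closed braid about the core, described by the rule of Section~\ref{rule} with $\alpha=\omega t+o(1)$. The strands keep their cyclic order, so the braid depends only on the real values of their angles at the folds.

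We may replace these values by those of Step 2. The full turns coming from $\Omega-\omega$ are the same on every arc, so they cancel. Those coming from the offsets cancel because $o_{j+2p}=-o_j$, and because $j$ and $j+2p$ have the same parity.

If $\mathbf t_z$ were replaced by $1$ in the rule, the braid would be $\rho_N$, since $\gamma_{j+4p}$ is the angle of the next strand. The actual braid is obtained from this one by changing the crossings on the descending arcs. Changing a crossing of $k$ and $l$ inserts $A_{kl}^{\pm1}$. So we can choose the signs in \eqref{target} so that the folds $j\ge0$ insert $W_\ell$.

Over the period $-2p\le j\le2p$, the only other insertions are the symmetric ones. They spell the word $W_\ell^*$, obtained by reading $W_\ell$ backwards and replacing each label $k$ by $-k$, with the same exponents. The operation $*$ is the half turn of the braid about a transverse axis, and it fixes $\Delta^2$. Since the core is unknotted, the path is the ordinary closure of
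\[
\rho_N\,W_\ell^*\,W_\ell\,\Delta^{2\ell}=\rho_N\,(w^+)^*\,w^*\,w\,w^+ .
\]
The four pure braids occupy the disjoint blocks of strands
\[
[m-r,m-1],\qquad[N-r,N-1],\qquad[1,r],\qquad[m+1,m+r].
\]
Every Artin generator that does not lie within a block occurs exactly once in this braid. Its closure is therefore the connected sum of the closures of the four blocks, each multiplied by $\rho_r$. Two of these are $K$. The other two are obtained from $K$ by a half turn and a reversal of orientation. The path has type $K\#K\#K^r\#K^r$.
\end{proof}

\end{document}
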